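# Short transcripts, exponential security gap: the communication conjecture for Merkle puzzles is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haitner, Mazor, Oshman, Reingold and Yehudayoff conjectured that every random-oracle key-agreement protocol with $\ell$ queries and $c$ bits of communication can be broken with $O(c\ell)$ queries. We disprove this. We give a two-message protocol with perfect agreement that withstands $2^{\Omega(c)}\ell$ queries whenever $\ell\ge 2^{c^5}$. The exponential dependence on $c$ is optimal. We also show that every two-message protocol with $o(\ell)$ communication can be broken with $o(\ell^2)$ queries, even if its queries are adaptive.

## 1. Introduction

Alice and Bob have private coins and share a random oracle. Each makes at most $\ell$ queries, they exchange at most $c$ bits, and each outputs a key. Eve sees the transcript, queries the same oracle, and tries to guess the key. As usual, local computation is free. Logarithms are to base 2.

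### Previous results

Merkle's protocol [Mer78] withstands $\Omega(\ell^2)$ queries and uses $\tilde O(\ell)$ communication. Barak and Mahmoody [BM09], improving on Impagliazzo and Rudich [IR89], showed that $O(\ell^2)$ queries break every protocol. With less communication, variants of Merkle's protocol give security about $c\ell$.

Haitner et al. [HMORY19] conjectured that this tradeoff is optimal. We use the formulation in [HMYZ23].

> **Conjecture.** Every $\ell$-query key-agreement protocol with $c$ bits of communication can be broken with $O(c\ell)$ queries.

Three special cases were known.

- Protocols with uniformly random queries need $\Omega(\ell)$ communication for quadratic security [HMORY19].
- The conjecture holds for two-message protocols with non-adaptive queries [HMORY19].
- It holds for non-adaptive protocols with perfect agreement and any number of messages (Huang, Mao, Yang and Zhang [HMYZ23]).

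### New results

**Theorem 1.** For every sufficiently large $c$ and every $\ell\ge 2^{c^5}$, there is a two-message, $\ell$-query protocol with at most $c$ bits of communication such that:

1. Alice and Bob always output the same bit.
2. Every eavesdropper making at most $2^{c/200}\ell$ queries guesses this bit with probability at most $\frac12+2^{-c/200}$.

The oracle is a uniformly random function with one-bit outputs. The theorem therefore holds for longer outputs too.

Taking $c=\lfloor(\log \ell)^{1/5}\rfloor$ rules out even an attack with $\ell\cdot\mathrm{poly}(c,\log\ell)$ queries. The protocol has two messages and perfect agreement, so non-adaptivity cannot be dropped from either of the last two results above.

Theorem 1 matches a folklore attack. Eve reruns the protocol $n$ times on the same oracle and outputs Alice's key from the first run that reproduces the transcript. Given the oracle and the transcript, the parties' coins are independent. So her copy of Alice agrees with Bob as often as the real Alice does. She finds no matching run with probability at most $2^{c+1}/n$, because $p(1-p)^n\le 1/n$ for each transcript probability $p$. Hence **the best universal attack bound of the form $f(c)\cdot\ell$ has $f(c)=2^{\Theta(c)}$.**

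For two messages, the conjecture's prediction about quadratic security survives.

**Theorem 2.** Consider any two-message, $\ell$-query protocol, possibly adaptive, whose keys agree with probability $\alpha$. Suppose its first message has $c$ bits, where $1\le c\le\ell$. For every $\varepsilon\in(0,1)$, Eve can output Bob's key with probability at least $\alpha-\varepsilon$ using
$$O\big(\varepsilon^{-2}\,\ell\sqrt{c\ell}\,\log(2\ell/c)\big)$$
queries. In particular, security against $\Omega(\ell^2)$ queries, with a constant gap between agreement and Eve's success, requires $c=\Omega(\ell)$.

We do not determine whether polylogarithmic communication allows security $\ell^{1+\Omega(1)}$, or whether Theorem 2 extends to more messages.

### Ideas

One step of our construction resembles the query argument of Harsha, Jain and Radhakrishnan [HJR16], which builds on Nisan and Wigderson [NW95]. Under a product distribution, subcubes with disjoint supports are independent. So the support of one biased subcube meets almost all certificates for the opposite value, and reading that support shortens them all at once.

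A similar simultaneous saving serves as our trapdoor. We build many puzzles from $K$ disjoint tables, so that reading *any one* table makes *all* the puzzles much cheaper. This construction is related to the low-revealment functions of [BSW05].

Normally a whole table is too expensive to read. Using a PCP of proximity, we make it cheap when an associated random string has unusually low weight. Alice's short message selects an instance in which her string has this property. Bob solves one puzzle at full price, while Alice solves them all. Eve cannot tell which string is Alice's.

The security proof follows the lossy-key paradigm [PW08]. Theorem 2 uses the independence of disjoint supports on Eve's behalf.

## 2. Tables, prices and selectors

A *table* is a finite family of independent uniform bit strings, called *entries*. The length of an entry is its *width*.

Suppose a table $T$ is a function of other tables $C$. A *simulator* answers an adversary's queries to $C$ by making queries to $T$. For every fixed value of $T$, its answers must be distributed as those of $C$ conditioned on that value.

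All our simulator bounds hold for every fixed value of $T$. Consequently the adversary may hold side information about $T$, and simulators can be composed.

### Prices

We first work with a table of *cells*, each having a positive *price*. An algorithm's *cost* is the total price of the cells it reads. The next lemma realizes this model using the resilient linear maps of [CGH+85].

**Lemma 3.** Suppose all cells have width at most $b$ and price at least $\pi_0$. Let $\omega\ge 10b/\pi_0$. The cells can be implemented from a one-bit random oracle so that:

- reading a cell of price $\pi$ takes at most $2\omega\pi$ queries;
- any adversary making $Q$ oracle queries can be simulated at cost at most $4Q/\omega$.

*Proof.* For $w\ge10b$, there is a $b\times w$ matrix $A$ over $\mathbb F_2$ in which every nonempty sum of rows has weight at least $w/4$. Indeed, a random matrix fails with probability at most $2^b\exp(-w/8)<1$.

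Give a cell its own block $x$ of $w=\lceil\omega\pi\rceil$ oracle bits. Its value is $Ax$, truncated to the required width. Any fewer than $w/4$ bits of $x$ are independent of $Ax$. The simulator answers uniformly until the $\lceil w/4\rceil$-th distinct query to the block. It then reads the cell and samples the rest of the block conditionally. ∎

### Selecting from two tables

Let $\alpha,\beta\in\{\frac12,\frac14,\dots\}$, and put
$$p=\alpha\beta,\qquad n=n(p)=2p^{-1}\log(1/p).$$

**Lemma 4.** From tables $U,V$, each with $Ln$ entries of width $b+\log(1/p)$, one can build a table $W$ with $L$ entries of width $b$ such that:

(a) An entry of $W$ can be computed with at most $1/p$ reads of $U$ and $2\alpha/p$ reads of $V$ in expectation. It can also be computed with at most $1/p$ reads of $V$ and $2\beta/p$ reads of $U$ in expectation.

(b) There is a simulator whose expected number of queries to $W$ is at most $2p$ times the adversary's expected number of queries to $U$ and $V$.

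*Proof.* Each output entry has its own group of $n$ pairs $(U_i,V_i)$. From $U_i$ extract a $b$-bit *payload* and an independent flag that is set with probability $\alpha$. From $V_i$ extract a flag that is set with probability $\beta$. Call $i$ a *winner* if both flags are set.

The output is the payload of the first winner. If there is no winner, it is the XOR of all $n$ payloads. The output is uniform and independent of the flags.

(a) Scan one table in order. Read the other only at flagged indices, and stop at the first winner. The expected scan length is at most $1/p$. If we scan $V$ and find no winner, we must also read all of $U$. This adds at most $n(1-p)^n\le np^2\le1\le\beta/p$ expected reads.

(b) The simulator samples everything except the payloads in advance. Say $i$ is *touched* when $U_i$ or $V_i$ is first queried. At that moment the simulator chooses its payload uniformly, with two exceptions: $i$ is the first winner, or there is no winner and $i$ is the last untouched index. In these cases it queries the output entry and sets the payload accordingly. This gives the correct conditional distribution.

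Let $t$ be the expected number of indices touched in a group. Until a winner has been touched, the answers reveal nothing about the flags at untouched indices. So some winner is touched with probability at most $pt$. All indices are touched with probability at most $t/n\le pt$. Sum over the groups. ∎

When these procedures are nested, their expected read counts multiply. This is because different input entries depend on disjoint random bits, and the decision to read an entry depends only on other entries.

**Lemma 5.** Let $g\ge1$, let $N\ge4g$ be a power of two, and put $G=N^{2g}$. From $2^g$ tables, each with $LG(4\log N)^g$ entries of width $b+2g\log N$, one can build a table with $L$ entries of width $b$ such that:

(a) For any choice of a *preferred* input table, an output entry can be computed with at most $G$ expected reads of that table. The expected number of reads of all the other tables together is at most $4gG/N\le G$.

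(b) There is a simulator whose expected number of queries is at most $2^g/G$ times the adversary's.

*Proof.* Index the inputs by $\{0,1\}^g$. Combine them along a complete binary tree using Lemma 4 with $\alpha=\beta=1/N$.

To prefer $s$, scan child $s_i$ at every node of level $i$. A table at Hamming distance $j$ from $s$ is then read at most $G(2/N)^j$ times in expectation. Now use $(1+2/N)^g-1\le4g/N$.

For (b), composing the simulators gives the factor $(2/N^2)^g$. ∎

## 3. A table that is cheap only for lucky strings

From now on, $h$ is a sufficiently large integer, and
$$K=2^h,\qquad \kappa=h^{-2h},\qquad q=2^{13h^2},\qquad m=q^2.$$
Write $|z|$ for the Hamming weight of $z\in\{0,1\}^m$. Call $z$

- *lucky* if $|z|\le m/2-2q\sqrt h$;
- *ordinary* if $|z|\ge m/2-2q\sqrt h+q$.

A lucky string and an ordinary string differ in at least $q$ places.

By the Berry–Esseen theorem, a uniform string is lucky with probability $\Theta(\exp(-8h)/\sqrt h)$. Together with Hoeffding's inequality, this gives
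$$p_0:=\Pr[z\text{ is lucky}]\ge K^{-12},\qquad \Pr[z\text{ is not ordinary}]\le K^{-2}.\tag{1}$$

A *game* is a bipartite multigraph with a relation $R_e\subseteq\Sigma^2$ on each edge. Its *value* is the largest fraction of edges satisfied by a labeling of the vertices with elements of $\Sigma$. We use two published results.

**PCPs of proximity** [BGH+06, DR06; see also Din07]. There are constants $k$ and $\gamma>0$ with the following property. Every Boolean circuit has a list of constraints, of length polynomial in its size, each on at most $k$ input or auxiliary Boolean variables, such that:

- every accepted input extends to an assignment satisfying all the constraints;
- if an input has relative distance at least $1/16$ from every accepted input, then every extension violates at least a $\gamma$ fraction.

**Parallel repetition** [Raz98]. The $r$-fold repetition of a game has $r$-tuples as its vertices, edges and labels, and an edge is satisfied if all its coordinates are. If the original value is at most $1-\delta$, the repeated value is at most $2^{-\Omega(r)}$. The implied constant depends only on $\delta$ and the alphabet size.

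**Lemma 6.** There are games indexed by $z\in\{0,1\}^m$, with a common edge multiset $E$ and a common alphabet $\Sigma$, such that:

1. each relation $R_e(z)$ depends on a fixed set of at most $rq$ bits of $z$, where $r=O(h\log h)$;
2. the value is $1$ if $z$ is lucky, and at most $\kappa^8$ if $z$ is ordinary;
3. $\log|E|=O(h^3\log h)$, and $|\Sigma|$ is a power of two with $\kappa^{-3}<|\Sigma|\le2^{O(h\log h)}$.

*Proof.* Identify $[m]$ with the affine plane $\mathbb F_q^2$. Every set $\Delta$ of at least $q$ points meets at least half the lines. To see this, let $\xi$ be the size of its intersection with a random line. Then $\mathbb E\xi=|\Delta|/q\ge1$, and
$$\mathbb E[\xi(\xi-1)]=\frac{|\Delta|(|\Delta|-1)}{q^2+q}\le(\mathbb E\xi)^2.$$
Hence $\Pr[\xi>0]\ge(\mathbb E\xi)^2/\mathbb E\xi^2\ge\frac12$.

Let $\mathrm{Enc}:\{0,1\}^m\to\{0,1\}^{10m}$ be a linear code of relative distance at least $1/4$, as in the proof of Lemma 3. For a line $P$, let $x_P$ denote $x$ with the coordinates outside $P$ set to zero. There is a circuit of size $\mathrm{poly}(m)$ that accepts exactly the pairs
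$$(y,y')=(\mathrm{Enc}(x),\mathrm{Enc}(x_P))\quad\text{with $x$ lucky}.$$

Take the constraint list of this circuit for every line $P$. The lists share the variables $y$ and have separate auxiliary variables. In the list for $P$, substitute the constants $y'=\mathrm{Enc}(z_P)$. Repeat the lists cyclically to make their lengths equal, which at worst halves $\gamma$. Pad each constraint with dummy variables so that it has exactly $k$ variables.

The variable set of a constraint does not depend on $z$, and its predicate depends on at most $q$ bits of $z$. If $z$ is lucky, all constraints can be satisfied by taking $y=\mathrm{Enc}(z)$.

Suppose $z$ is ordinary, and fix an assignment. Call $P$ *close* if $(y,\mathrm{Enc}(z_P))$ has relative distance less than $1/16$ from an accepted pair $(\mathrm{Enc}(x),\mathrm{Enc}(x_P))$. In that case both halves have relative distance less than $1/8$. So $x$ is uniquely determined by $y$, and $x_P=z_P$. Since $x$ is lucky, it differs from $z$ in at least $q$ places. Thus at most half the lines are close, and at least a $\gamma/4$ fraction of all constraints are violated.

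Form a game by joining each constraint to its $k$ variables. A constraint is labeled with an assignment to its variables, and a variable with a bit. An edge is satisfied if the assignment satisfies the constraint and agrees with the bit. The value is $1$ for lucky $z$ and at most $1-\gamma/(4k)$ for ordinary $z$.

Repeat this game $r=O(\log(1/\kappa))$ times, and pad the alphabet with labels that are never accepted. The number of edges is $m^{O(r)}$. ∎

**Lemma 7.** There is an integer $J$ with $q\le J\le2^{O(h^3\log h)}$ for which the following holds. For every width $b$ there is a family of priced cells, and for each $z\in\{0,1\}^m$ a table $X^z$ built from these cells. The table has $J$ entries of width $b$, and:

(a) Any one entry can be computed from at most $rq$ bits of $z$ and cells of expected total price at most $1/q$.

(b) If $z$ is lucky and known, all of $X^z$ can be computed at expected cost at most $2$.

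(c) If $z$ is ordinary, there is a simulator, which knows $z$, that makes at most $\kappa J$ expected queries against every adversary of cost at most $1/\kappa$.

The cell widths and inverse prices are at most $b\cdot2^{O(h^4\log^2h)}$.

*Proof.* Take the games of Lemma 6, with isolated vertices removed. Within this proof, let $N$ be the least power of two that is at least $(q|E||\Sigma|)^{10}$, and set
$$g=2\log|\Sigma|,\qquad G=N^{2g},\qquad D=NG,\qquad L=N|\Sigma|^5,$$
$$D'=LG(4\log N)^g,\qquad d=\lceil\log D'\rceil+2=O(h^4\log^2h),\qquad J=|E|L.$$

Fix nonempty sets $S_1,\dots,S_{D'}\subseteq[D]$, each of size at most $d$, such that
$$\text{every set of size less than $D/2$ contains $S_i$ for fewer than $D$ indices $i$.}\tag{2}$$
Such sets exist. If each $S_i$ consists of $d$ independent uniform samples, then (2) fails with probability at most $2^D(D')^D2^{-dD}<1$.

**Construction.** For each vertex $v$ and label $\sigma$, create a *pool* $(v,\sigma)$ of $D$ cells. Each of these cells has price $\pi(v)/D$, where $\pi(v)=\deg(v)/(2|E|)$. Note that $\sum_v\pi(v)=1$.

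For each edge $e=(u,v)$ and each $(\sigma,\tau)\in\Sigma^2$, we define a table $T_{e,\sigma,\tau}$ with $D'$ entries. It is *tied* to certain pools:

- if $(\sigma,\tau)\in R_e(z)$, to the two pools $(u,\sigma)$ and $(v,\tau)$;
- otherwise, to all $2|\Sigma|$ pools at $u$ and $v$.

Every cell has a separate field of width $b+2g\log N$ for each tuple $(e,\sigma,\tau,i)$. Entry $i$ of $T_{e,\sigma,\tau}$ is the XOR of the corresponding field over the cells indexed by $S_i$ in all the tied pools. Different entries use different fields, so all these entries are independent and uniform.

For each $e$, combine its $|\Sigma|^2=2^g$ tables by Lemma 5 into a table $X_e$ with $L$ entries. Let $X^z$ be the union of the tables $X_e$. The stated size bounds follow from the choice of parameters.

**(a)** An entry of $T_{e,\sigma,\tau}$ costs at most $2|\Sigma|d/D$. Once $R_e(z)$ is known, an entry of $X_e$ therefore has expected cost at most
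$$2G\cdot 2|\Sigma|d/D=4|\Sigma|d/N\le1/q.$$

**(b)** Choose a labeling $(\sigma_v)$ that satisfies every edge. Read all the pools $(v,\sigma_v)$, at total cost $1$. For each edge $e=(u,v)$, the table $T_{e,\sigma_u,\sigma_v}$ is now known. Prefer it in Lemma 5. The remaining expected cost is at most
$$|E|L\cdot\frac{4gG}{N}\cdot\frac{2|\Sigma|d}{D}=\frac{8gd|E||\Sigma|^6}{N}\le1.$$

**(c)** First simulate the cells from the tables $T_{e,\sigma,\tau}$. Choose each field uniformly, unless it is the last unrevealed term of an XOR. In that case, query the entry and set the field accordingly. Compose this with the simulators of Lemma 5.

Call a pool *open* once at least half its cells have been read. Call an edge $e$ *covered* once some table $T_{e,\sigma,\tau}$ has all its tied pools open. We claim that in every run at most a $5\kappa^2$ fraction of the edges become covered.

Let $\Lambda(v)$ be the set of labels whose pools at $v$ are open at the end. The budget gives
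$$\sum_v\pi(v)|\Lambda(v)|\le2/\kappa.$$
So at most a $4\kappa^2$ fraction of the edges have an endpoint $v$ with $|\Lambda(v)|>\kappa^{-3}$. Since $|\Sigma|>\kappa^{-3}$, every other covered edge $(u,v)$ has an accepted pair in $\Lambda(u)\times\Lambda(v)$. A labeling chosen at random from the lists satisfies such an edge with probability at least $\kappa^6$. The game has value at most $\kappa^8$, so these edges form at most a $\kappa^2$ fraction. This proves the claim. Covered edges thus account for at most $5\kappa^2J$ queries to $X^z$.

Now fix $e$, and stop the adversary just before $e$ becomes covered. By (2), each of the $|\Sigma|^2$ input tables of $e$ receives fewer than $D$ queries. By Lemma 5(b), the expected number of queries to $X_e$ in the stopped run is at most
$$\frac{2^g}{G}|\Sigma|^2D=\frac{L}{|\Sigma|}\le\kappa^3L.$$
Stopping changes nothing in runs where $e$ is never covered. The expected total is therefore at most $(5\kappa^2+\kappa^3)J\le\kappa J$. ∎

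## 4. Proof of Theorem 1

### The oracle

Set
$$M=K^3,\qquad N=K^6,\qquad G=N^{2h}=2^{12h^2},\qquad I=MG(24h)^h.$$
Let $p$ be the smallest number in $\{\frac12,\frac14,\dots\}$ with $I\,n(p)\le J$. Since $J\ge q$, we have $Mp\le\frac12$. Since $n(p/2)\le4n(p)$, minimality gives $J<4I\,n(p)$, and hence
$$Jp\le8I\log J.\tag{3}$$

For each $s\in[K]$, create three independent families of cells.

1. *Row $s$* has $m$ cells, each of width $K^{14}$ and price $1/m$. For a *column* $a\in[K^{14}]$, let $z(s,a)\in\{0,1\}^m$ consist of the $a$-th bits of these cells.
2. The second family is a copy of the cells of Lemma 7.
3. The table $F_s$ has $I\,n(p)$ cells, each of price $p/G$.

A column $a$ determines the following tables.

- $X_s$ is the table $X^{z(s,a)}$ built from the $s$-th copy of the cells of Lemma 7.
- $Y_s$ has $I$ entries and is given by Lemma 4. Here $U$ consists of the first $I\,n(p)$ entries of $X_s$, and $V=F_s$, $\alpha=1/M$, $\beta=Mp$.
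- $Z$ has $M$ entries and is obtained from $Y_1,\dots,Y_K$ by Lemma 5 with $g=h$.

Each entry of $Z$ consists of a $9h$-bit *tag* and a *key bit*. This fixes the widths of $Y_s$, $X_s$ and $F_s$, all of which are $\mathrm{poly}(h)$. There is no circularity, because $J$ does not depend on the width.

### The protocol

**Alice** chooses $s$ uniformly and reads row $s$. She chooses $a$ uniformly among the columns for which $z(s,a)$ is lucky. She computes all of $X_s$, then all of $Z$, and sends $a$.

**Bob** chooses $i\in[M]$ uniformly and computes $Z(i)$. He sends its tag and outputs its key bit.

**Alice** outputs the key bit of the entry with that tag.

A party aborts rather than exceed cost $K^{1/8}$. Alice also aborts, before sending $a$, if she has no lucky column or if two tags in $Z$ coincide. An abort is announced, and both parties then output $0$.

The outputs always agree, and the communication is at most $23h+2$ bits.

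### Aborts are rare

Fix $a$ and all the row cells. By Lemma 7(a), an entry of any $X_s$ has expected cost at most $rq/m+1/q=(r+1)/q$, including the row cells needed. By scanning $F_s$, anyone can therefore compute an entry of $Y_s$ at expected cost at most
$$\frac1p\cdot\frac pG+2M\cdot\frac{r+1}{q}\le\frac2G.$$
By Lemma 5(a), Bob's expected cost without the cap is at most $4$.

Alice pays $1$ for her row and at most $2$ in expectation for $X_s$. By scanning the known table $X_s$, she computes an entry of $Y_s$ at expected cost at most
$$\frac{2}{Mp}\cdot\frac pG=\frac2{MG}.$$
She prefers $Y_s$ in Lemma 5. Her expected cost without the cap is at most
$$3+M\left(G\cdot\frac2{MG}+\frac{4hG}{N}\cdot\frac2G\right)\le6.$$

By Markov's inequality, the caps cause an abort with probability $O(K^{-1/8})$. Two tags coincide with probability at most $M^22^{-9h}=1/M$. The absence of a lucky column is handled in Step 2 below.

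### Security

Let Eve have cost at most $B=K^{1/4}$. We show that she guesses Bob's output with probability at most $\frac12+O(K^{-1/8})$.

**Step 1: remove Alice's computation.** Let Alice send $a$ as soon as she has chosen it. This changes Eve's success probability by $O(K^{-1/8})$.

**Step 2: plant the lucky string.** Instead choose $s$ and $a$ uniformly, make $z(s,a)$ a uniform lucky string, and leave all other bits uniform.

In both experiments, given $s$ and a row with a lucky column, $a$ is uniform among the lucky columns. Let $\xi$ be the number of lucky columns in row $s$. The planted row has density $\xi/(K^{14}p_0)$ with respect to a uniform row. For a uniform row, $\xi$ is binomial with mean $K^{14}p_0$. By (1), the statistical distance between the experiments is
$$\frac12\,\mathbb E\left|\frac{\xi}{K^{14}p_0}-1\right|\le(K^{14}p_0)^{-1/2}\le1/K.$$

**Step 3: remove the planted string.** Now make $z(s,a)$ uniform too.

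Bob and Eve together form an algorithm that is given $a$ but not $s$. It reads at most $2Bm$ row cells. Put $\eta=2^{-\lfloor h/2\rfloor}$, and stop the algorithm if it tries to read more than $\eta m$ cells of row $s$. In the uniform experiment, $s$ is independent of the run. So the run is stopped with probability at most $2B/(\eta K)=O(K^{-1/4})$.

A uniform lucky string has relative entropy $\ln(1/p_0)$ from a uniform string. Its distribution is invariant under permutations of the coordinates. Hence the answers at $\eta m$ distinct, adaptively chosen positions have the law of its first $\eta m$ bits. Relative entropy from a product measure is superadditive over disjoint blocks, so this law has relative entropy at most $\eta\ln(1/p_0)$ from uniform.

By Pinsker's inequality, the two stopped runs are at statistical distance $O(\sqrt{\eta h})$. This step therefore changes the success probability by $O(K^{-1/4}\sqrt h)$.

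**Step 4: the uniform experiment.** Remove Bob's cap, which changes the success probability by $O(K^{-1/8})$. By (1), all $K$ strings $z(s,a)$ are ordinary except with probability $1/K$. Fix $a$ and row cells for which this holds, and give them to Eve.

We simulate Eve using only $Z$. Since $B\le1/\kappa$, Lemma 7(c) replaces her reads of the pools by at most $K\kappa J$ expected queries to the tables $X_s$. She also reads at most $BG/p$ cells of the tables $F_s$. Entries of $X_s$ not used in $Y_s$ are sampled freely. By Lemmas 4(b) and 5(b), and by (3), the expected number of queries to $Z$ is at most
$$\frac KG\cdot2p\left(\frac{BG}{p}+K\kappa J\right)\le2KB+16K^5\kappa(24h)^h\log J\le2KB+1.$$
The last inequality holds for large $h$ because $\kappa=h^{-2h}$.

Run this simulation on the tag of a fresh uniform tag–key pair, independent of $Z$. Eve guesses its key bit with probability $\frac12$. Bob's index $i$ is independent of this run, so $Z(i)$ is queried with probability at most $(2KB+1)/M\le1/K$.

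Overwriting $Z(i)$ with the fresh pair produces the actual experiment. It changes the run only if $Z(i)$ is queried. So Eve succeeds with probability at most $\frac12+1/K$. Adding the errors from the four steps proves the security claim.

### Returning to the random oracle

Take $h=\lfloor(c-2)/23\rfloor$. All cell widths and inverse prices are at most $2^{O(h^4\log^2h)}$. For large $c$ and $\ell\ge2^{c^5}$, Lemma 3 therefore applies with $\omega=\ell/(2K^{1/8})$.

Each party makes at most $\ell$ queries. An eavesdropper making at most $\omega B/4=K^{1/8}\ell/8$ queries has advantage $O(K^{-1/8})$. Since $K^{1/8}=\Theta(2^{c/184})$, Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Let the oracle $H$ have any product distribution $\mu$ on a finite space, and let $a$ be Alice's message. Eve will construct a fake Alice who sends $a$, by altering a few oracle answers. She will first read enough of the oracle that Bob is unlikely to query an altered position.

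The alteration is Marton's sequential coupling [Mar86]. Learning likely queries follows [IR89, BM09]. The entropy potential is in the spirit of [Unr07, HMYZ23].

For a partial assignment $\rho$, let $\mu_\rho$ be $\mu$ conditioned on $\rho$. Let $w(a,\rho)$ be the probability that Alice sends $a$ when $H\sim\mu_\rho$. Let $\nu_{a,\rho}$ be the joint law of her coins and $H$, conditioned on both $a$ and $\rho$.

### The fake Alice

Draw her coins from $\nu_{a,\rho}$, and run her until she sends her message. At each new query $x$, let $P$ be the law of the answer under $\nu_{a,\rho}$, given her coins and earlier answers. Read $H(x)$, and obtain her answer from it through a maximal coupling of the $x$-marginal of $\mu_\rho$ with $P$. *Mark* $x$ if the answer differs from $H(x)$. Points fixed by $\rho$ are never marked. Let $H'$ be $H$ with the marked values replaced by her answers.

If $H\sim\mu_\rho$, then
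$$(\text{fake coins},H')\sim\nu_{a,\rho},\qquad \mathbb E[\#\text{marks}]\le\sqrt{\ell\ln(1/w(a,\rho))}.\tag{4}$$

For the first assertion, her view has the right law by construction. Given her coins, that view is a subcube that determines the message. The coordinates outside its support therefore keep their product distribution in both experiments.

For the second assertion, the chain rule bounds the expected sum of the relative entropies of the laws $P$ from the corresponding marginals by $\ln(1/w(a,\rho))$. Apply Pinsker's inequality and Cauchy–Schwarz.

### Trials

A *trial* from $(a,\rho)$ has three steps.

1. Run the fake Alice.
2. Run Bob on $a$, with fresh coins and the true oracle $H$.
3. Give his reply to the fake Alice, who finishes using $H'$.

A trial makes at most $2\ell$ queries. It *succeeds* if the two outputs agree.

Start with $\rho_0=\emptyset$. Obtain $\rho_{j+1}$ by adding to $\rho_j$ all the true oracle values read in a trial from $(a,\rho_j)$. Given $a$ and the first $j$ trials, the real Alice's coins and $H$ have law $\nu_{a,\rho_j}$.

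Put $\Phi_j=\mathbb E\ln(1/w(a,\rho_j))\ge0$. Then $\Phi_0$ is the entropy of $a$, so $\Phi_0\le c$. Consider the coins and true answers of trial $j+1$. Their likelihood ratio between the real experiment and one with $H\sim\mu_{\rho_j}$ is
$$w(a,\rho_{j+1})/w(a,\rho_j).$$
So the expected relative entropy between the two is $\Phi_j-\Phi_{j+1}\ge0$.

Set
$$\theta=\frac{\varepsilon}{3\sqrt{c\ell}},\qquad n=\left\lceil9\varepsilon^{-2}\sqrt{c\ell}\,\big(1+\ln(\ell/c)\big)\right\rceil.$$
Fix $j\in[n,2n)$ with $\Phi_j-\Phi_{j+1}\le c/n$. We show that trial $j+1$ succeeds with probability at least $\alpha-\varepsilon$.

Replace $H$ in that trial by a fresh sample from $\mu_{\rho_j}$. By Pinsker's inequality, this changes the success probability by at most $\sqrt{c/n}\le\varepsilon/3$. By (4), in the modified trial,
$$(a,\rho_j,\text{fake coins},H')\ \text{ has the law of the real }\ (a,\rho_j,\text{Alice's coins},H).\tag{5}$$
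So if Bob used $H'$, the modified trial would succeed with probability exactly $\alpha$.

Bob's runs on $H$ and $H'$ coincide unless his run on $H'$ queries a marked point. Let $f(x)$ be the probability that he queries $x$, given $a$ and $H'$. His coins are independent of the marks, so the loss is at most
$$\mathbb E\sum_{x\text{ marked}}f(x).$$

By (4) and $\Phi_j\le c$, the points with $f(x)\le\theta$ contribute at most $\theta\sqrt{c\ell}=\varepsilon/3$.

Every other marked point is a query of Alice that lies outside $\rho_j$ and has $f(x)>\theta$. By (5), we may bound the contribution of all such queries in the real experiment. There, given Alice's coins and $H$, the $j$ earlier runs of Bob are independent. They all miss $x$ with probability at most $\exp(-nf(x))$. Since $n\theta\ge1+\ln(\ell/c)$, the contribution is at most
$$\ell\max_{t\ge\theta}t\exp(-nt)=\ell\theta\exp(-n\theta)\le c\theta\le\varepsilon/3.$$
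Trial $j+1$ thus succeeds with probability at least $\alpha-\varepsilon$.

### The attack

Eve performs $j$ trials. In trial $j+1$ she uses the real Bob's reply in place of a simulated one, and she outputs the fake Alice's key. The real Bob's coins are independent of Alice's coins, the oracle and the earlier trials, so the success probability is unchanged. Eve makes at most $4n\ell$ queries. ∎
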